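\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
{\theoremstyle{remark} \newtheorem{remark}{Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Wt}{{\widetilde{W}^s_p(\Omega)}}

\begin{document}
\title[A short proof of Besov regularity]{A short proof of Besov regularity for quasi-linear fractional problems in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the maximal Besov regularity theorem of Borthagaray, Li and Nochetto for quasi-linear fractional Dirichlet problems on bounded Lipschitz domains. It covers all $s\in(0,1)$ and $p\in(1,\infty)$, H\"older continuous coefficients, and the endpoint data spaces. We compare the solution with its bi-Lipschitz deformations and apply Marchaud's doubling identity to the load. This reduces the theorem to two scalar inequalities and a telescoping sum. The proof requires neither localized Besov norms, nor difference quotients on cones, nor a bootstrap on the differentiability index.
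\end{abstract}

\maketitle

\section{Introduction}
Solutions of fractional diffusion problems on bounded domains are typically singular at the boundary, even for smooth data. Their global regularity in the Besov scale governs the convergence rates of finite element methods \cite{BLN,BLN-survey} and of nonlocal homogenization \cite{KNW}. For quasi-linear operators on Lipschitz domains, the basic estimate is due to Borthagaray, Li and Nochetto \cite[Theorem 3.1]{BLN}. The purpose of this paper is to prove it by a simpler argument.

The setting is the following. We fix a bounded Lipschitz domain $\Omega\subset\Rd$, $d\ge1$, and exponents $s\in(0,1)$ and $p\in(1,\infty)$. We write
\[
\delta^s v(x,y):=\frac{v(x)-v(y)}{|x-y|^s},\qquad d\mu:=\frac{dx\,dy}{|x-y|^d},
\]
and let $u$ minimize the energy
\begin{equation}\label{eq:energy}
\calF(v):=\calF_G(v)-\langle f,v\rangle,\qquad
\calF_G(v):=\iint_{\Rd\times\Rd}G(x,y,\delta^s v)\,d\mu,
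\end{equation}
among the functions in $W^s_p(\Rd)$ that vanish on $\Omega^c:=\Rd\setminus\Omega$. The integrand $G(x,y,\rho)$ is $\beta$-H\"older continuous in $(x,y)$ and behaves like $|\rho|^p$; see Hypothesis \ref{hyp:G}. Constant multiples of $|\rho|^p$ correspond to the fractional $p$-Laplacian. With $q:=\max\{2,p\}$ and primes denoting conjugate exponents, the theorem asserts that
\begin{equation}\label{eq:main}
\|u\|_{\dot B^{s+\beta/q}_{p,\infty}(\Omega)}^{q-1}\lesssim
\|f\|_{W^{-s}_{p'}(\Omega)}^{\frac{q-p}{p-1}}\,\|f\|_{B^{-s+\beta/q'}_{p',1}(\Omega)}.
\end{equation}

The proof in \cite{BLN} builds on Savar\'e's variational form \cite{Savare} of Nirenberg's difference quotient method, which was adapted to the fractional Laplacian in \cite{BN}. One translates $u$ inside a small ball, along a cone of outward directions, and compares energies. One must then characterize Besov seminorms by differences along cones, patch together local Besov norms, and estimate the localized translations in higher-order Besov spaces. The bound for the load splits into three cases and involves a Besov norm of $u$. Consequently, \eqref{eq:main} is reached as the limit of an infinite bootstrap, carried out separately for $p\ge2$ and $p<2$. The linear case is also proved by iteration in \cite{BLN-survey}, and the recent extensions to the Bessel $(p,s)$-Laplacian \cite{BDR} and to Neumann conditions \cite{MaYang} keep the cones and the localization.

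We replace this machinery by two observations. Both concern the bi-Lipschitz maps $S$ of $\Rd$ that are within distance $t$ of the identity and send $\Omega^c$ into itself. The first is that such maps can be composed, and that $w:=u-u\circ S$ satisfies
\begin{equation}\label{eq:doubling}
2w=(u-u\circ S\circ S)+(w-w\circ S).
\end{equation}
Tested against $f$, this identity bounds the change in the load at scale $t$ by half the change at scale $2t$, plus a remainder. The remainder depends on $u$ only through $\|w\|_{W^s_p(\Rd)}$, which is exactly the quantity controlled by the energy. No higher norm of $u$ enters the estimates, so there is nothing to bootstrap. The second observation is that, for \emph{every} small $h\in\Rd$, one can choose $S$ so that both $S$ and $S+h$ are admissible with $t\simeq|h|$. Comparing the two yields a global bound for $u(\cdot+h)-u$.

The individual tools have known sources. The energy comparison is Savar\'e's. The use of compositions, and the change of variables in the energy and in the load, come from \cite[Propositions 3.1 and 3.2]{BLN}. For translations, \eqref{eq:doubling} is the classical identity behind Marchaud's inequality \cite{Marchaud}; that inequality is used in \cite{BN} to compare first and second differences in $L^2$. Moving along a transversal vector field to make room for arbitrary small shifts is a familiar device in the construction of mollifiers \cite{ErnGuermond}; see also \cite{HMT}. Our contribution is the way they are combined, and in particular the application of \eqref{eq:doubling} to the load. We quote only standard facts about function spaces, all of which are stated in Section \ref{sec:spaces}.

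Section \ref{sec:notation} fixes the notation, introduces the deformations, and states the assumptions on $G$. Section \ref{sec:regularity} estimates the effect of a deformation on each term of \eqref{eq:energy} and then proves \eqref{eq:main}.

\section{Notation and assumptions}\label{sec:notation}

We write $v_h:=v(\cdot+h)$ and denote by $D_r(x)$ the open ball with center $x$ and radius $r$. The constants $C$, and those hidden in $\lesssim$ and $\simeq$, depend only on $d,s,p,\Omega$ and the constants in Hypothesis \ref{hyp:G}.

\subsection{Sobolev and Besov spaces}\label{sec:spaces}
Spaces written without a domain are taken over $\Rd$. For $r\in(1,\infty)$, $W^\sigma_r$ is the usual Sobolev space if $\sigma\in\mathbb{Z}$, and the Besov space $B^\sigma_{r,r}$ otherwise. In particular, $\|v\|_{W^s_p}\simeq\|v\|_{L^p}+\|\delta^sv\|_{L^p(\mu)}$. We use the duality and real interpolation formulas \cite[\S\S6.2, 6.4]{BL}
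\begin{equation}\label{eq:interpolation}
(W^\sigma_r)'=W^{-\sigma}_{r'},\qquad
(W^{\sigma}_r,W^{\sigma+1}_r)_{\theta,m}=B^{\sigma+\theta}_{r,m},
\end{equation}
valid for $\sigma\in\R$, $\theta\in(0,1)$ and $m\in[1,\infty]$. The $K$-functional of the couple $(W^{-s}_{p'},W^{1-s}_{p'})$ is
\[
K(t,f):=\inf\big\{\|f_0\|_{W^{-s}_{p'}}+t\|f_1\|_{W^{1-s}_{p'}}\colon f=f_0+f_1\big\},
\]
and the dyadic form of the interpolation norm \cite[\S3.1]{BL} gives
\begin{equation}\label{eq:K-sum}
\sum_{k\ge0}2^{k\theta}K(2^{-k},f)\lesssim\|f\|_{B^{-s+\theta}_{p',1}}.
\end{equation}
For fixed $\sigma\in(0,2)$ and $h_0>0$, the characterization of Besov spaces by differences \cite[\S6.2]{BL} gives
\begin{gather}
\|v\|_{B^\sigma_{p,\infty}}\simeq\|v\|_{L^p}+\sup_{0<|h|\le h_0}\frac{\|v_h-2v+v_{-h}\|_{L^p}}{|h|^\sigma},\label{eq:second-diff}\\
\|v_h-v\|_{L^p}\lesssim|h|^s\|v\|_{W^s_p}\qquad\forall\,h\in\Rd.\label{eq:first-diff}
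\end{gather}

We turn to spaces on $\Omega$. The subspaces of $W^s_p$ and $B^\sigma_{p,\infty}$ formed by the functions that vanish a.e.\ on $\Omega^c$ are denoted by $\Wt$ and $\dot B^\sigma_{p,\infty}(\Omega)$. The latter carries the norm \eqref{eq:second-diff}. On the former, Poincar\'e's inequality yields
\[
\|v\|_\Wt:=\|\delta^sv\|_{L^p(\mu)}\simeq\|v\|_{W^s_p}.
\]
The dual of $\Wt$ is $W^{-s}_{p'}(\Omega)$.

Finally, $B^\sigma_{p',1}(\Omega)$ is the space of restrictions to $\Omega$ of elements of $B^\sigma_{p',1}$, with the quotient norm. This agrees with the definition by interpolation in \cite{BLN}, because a Lipschitz domain has a single extension operator that is bounded on all the Sobolev and Besov spaces involved \cite{Rychkov}. Since $C_c^\infty(\Omega)$ is dense in $\Wt$ \cite[\S1.4.2]{Grisvard}, any $f\in B^{-s+\theta}_{p',1}(\Omega)$ acts on $\Wt$ in the same way as each of its extensions in $B^{-s+\theta}_{p',1}\subset W^{-s}_{p'}$. In particular,
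\begin{equation}\label{eq:embedding}
\|f\|_{W^{-s}_{p'}(\Omega)}\lesssim\|f\|_{B^{-s+\theta}_{p',1}(\Omega)}.
\end{equation}

\subsection{Deformations}
The following classes of maps are designed to behave well under composition.

\begin{definition}[outward deformations]\label{def:deformations}
For $t>0$, let $\calS_t$ be the set of bijections $S\colon\Rd\to\Rd$ such that
\[
|S(x)-x|\le t,\qquad e^{-t}|x-y|\le|S(x)-S(y)|\le e^t|x-y|\qquad\forall\,x,y\in\Rd.
\]
The set of outward deformations of size $t$ is $\calO_t:=\{S\in\calS_t\colon S(\Omega^c)\subset\Omega^c\}$.
\end{definition}

These sets contain the identity $I$ and increase with $t$. Moreover,
\begin{equation}\label{eq:group}
S\in\calS_t\ \Rightarrow\ S^{-1}\in\calS_t,\qquad\qquad
S\in\calO_t\ \Rightarrow\ S\circ S\in\calO_{2t}.
\end{equation}
Every $S\in\calS_t$ satisfies $e^{-dt}\le|\det\nabla S|\le e^{dt}$ a.e. Thus, for $t\le1$ and $r\in\{p,p'\}$, a change of variables shows that
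\begin{equation}\label{eq:bounded}
\|v\circ S\|_{L^r}\simeq\|v\|_{L^r},\qquad\|v\circ S\|_{W^s_p}\simeq\|v\|_{W^s_p}.
\end{equation}
If in addition $S\in\calO_t$ and $v\in\Wt$, then $v\circ S\in\Wt$.

\subsection{Lipschitz domains}
The next lemma contains all the geometry we need.

\begin{lemma}[room for translations]\label{lem:room}
There are $C_0,h_0>0$, depending only on $\Omega$ and with $C_0h_0\le1$, such that the following holds. For every $h\in\Rd$ with $0<|h|\le h_0$, there is a map $S$ such that both $S$ and $S+h$ belong to $\calO_{C_0|h|}$.
\end{lemma}
\begin{proof}
We cover $\partial\Omega$ by finitely many balls $D_j=D_{r_j}(x_j)$ such that, within $3D_j:=D_{3r_j}(x_j)$ and in suitable orthonormal coordinates, $\Omega^c$ is the closed epigraph of an $L$-Lipschitz function. Let $n_j$ be the upward unit vector in these coordinates. If $x$ and $x+\tau n_j+z$ both lie in $3D_j$, then
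\begin{equation}\label{eq:epigraph}
x\in\Omega^c,\quad\tau\ge(1+L)|z|\qquad\Rightarrow\qquad x+\tau n_j+z\in\Omega^c.
\end{equation}
We take Lipschitz functions $\phi_j\colon\Rd\to[0,1]$ that equal $1$ on $D_j$ and vanish outside $2D_j$, and set
\[
S(x):=x+(1+L)|h|\sum_j\phi_j(x)\,n_j.
\]
Let $z\in\{0,h\}$. The supremum norm and the Lipschitz constant of $S+z-I$ are at most $C|h|$. Hence, for small $|h|$, the map $S+z$ is bijective by the contraction principle and belongs to $\calS_{C_0|h|}$ for a suitable $C_0$.

It remains to show that $S(x)+z\in\Omega^c$ for all $x\in\Omega^c$, once $|h|$ is small enough. This is clear on the set $\Omega^c\setminus\bigcup_jD_j$, which has positive distance from $\Omega$. For any other $x\in\Omega^c$ there is an index $i$ with $\phi_i(x)=1$. We go from $x$ to $S(x)+z$ by the successive steps $(1+L)|h|\phi_j(x)n_j$, one for each $j$ with $\phi_j(x)>0$, adding $z$ to the step with index $i$. For small $|h|$, this path is shorter than $\min_jr_j$, so it stays in $3D_j$ for all these $j$. By \eqref{eq:epigraph}, each step ends in $\Omega^c$.
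\end{proof}

\subsection{Assumptions on the energy}
We need three of the five conditions in \cite[Hypothesis 2.1]{BLN}. The exponent $q=\max\{2,p\}$ lets us write the two cases of the monotonicity condition as one.

\begin{hypothesis}\label{hyp:G}
The function $G\colon\Rd\times\Rd\times\R\to\R$ is differentiable in its last variable. There are $\beta\in(0,1]$ and $\alpha,\Lambda>0$ such that the following hold for all $x,y,x',y'\in\Rd$ and all real $\rho\ne\rho'$.

\smallskip\noindent{\bf 1. Space continuity.}
\begin{equation}\label{eq:G-Holder}
|G(x,y,\rho)-G(x',y',\rho)|\le\Lambda\big(|x-x'|^\beta+|y-y'|^\beta\big)|\rho|^p.
\end{equation}

\noindent{\bf 2. $p$-growth.}
\begin{equation}\label{eq:G-growth}
|G(x,y,\rho)|\le\Lambda|\rho|^p,\qquad|G_\rho(x,y,\rho)|\le\Lambda|\rho|^{p-1}.
\end{equation}

\noindent{\bf 3. Monotonicity.}
\begin{equation}\label{eq:G-monotone}
\big(G_\rho(x,y,\rho)-G_\rho(x,y,\rho')\big)(\rho-\rho')\ge\alpha|\rho-\rho'|^q\big(|\rho|+|\rho'|\big)^{p-q}.
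\end{equation}
\end{hypothesis}

For $f\in W^{-s}_{p'}(\Omega)$, the functional $\calF$ is then continuous, coercive and strictly convex on $\Wt$. Its unique minimizer $u$ is the weak solution of the Dirichlet problem, that is,
\begin{equation}\label{eq:weak}
\iint_{\Rd\times\Rd}G_\rho(x,y,\delta^su)\,\delta^sv\,d\mu=\langle f,v\rangle\qquad\forall\,v\in\Wt.
\end{equation}
Since $G_\rho(x,y,0)=0$, taking $v=u$ and using \eqref{eq:G-monotone} with $\rho'=0$ gives
\begin{equation}\label{eq:stability}
\alpha\|u\|_\Wt^{p-1}\le\|f\|_{W^{-s}_{p'}(\Omega)}.
\end{equation}
As in \cite{Savare}, monotonicity also forces functions with almost minimal energy to be close to $u$.

\begin{lemma}[energy gap]\label{lem:gap}
If $u$ solves \eqref{eq:weak}, then every $v\in\Wt$ satisfies
\[
\|u-v\|_\Wt^q\lesssim\big(\|u\|_\Wt+\|v\|_\Wt\big)^{q-p}\big(\calF(v)-\calF(u)\big).
\]
\end{lemma}
\begin{proof}
We omit the variables $x,y$. For $a,b\in\R$ and $\theta\in[0,1]$ we have $|a|+|a+\theta(b-a)|\le2(|a|+|b|)$. Since $p\le q$, condition \eqref{eq:G-monotone} implies
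\begin{align*}
G(b)-G(a)-G_\rho(a)(b-a)&=\int_0^1\big(G_\rho(a+\theta(b-a))-G_\rho(a)\big)(b-a)\,d\theta\\
&\gtrsim|b-a|^q(|a|+|b|)^{p-q},
\end{align*}
where the last expression is read as $0$ if $a=b=0$. We take $a=\delta^su$ and $b=\delta^sv$, integrate, and test \eqref{eq:weak} with $v-u$ to get
\[
E:=\iint_{\Rd\times\Rd}|b-a|^q(|a|+|b|)^{p-q}\,d\mu\lesssim\calF(v)-\calF(u).
\]
Finally, $\|b-a\|_{L^p(\mu)}^q\le\big\||a|+|b|\big\|_{L^p(\mu)}^{q-p}E$. This is an identity if $q=p$, and follows from H\"older's inequality with exponents $\frac qp$ and $\frac q{q-p}$ otherwise.
\end{proof}

\section{Regularity}\label{sec:regularity}

We first measure how a deformation changes the two terms of \eqref{eq:energy}. Both estimates involve only the $W^s_p$-norm of the function being deformed. We then combine them through \eqref{eq:doubling}.

\subsection{Regularity of the functionals}
Throughout this subsection, $t\in(0,1]$ and $S\in\calS_t$. We write $R:=S^{-1}\in\calS_t$ and $J:=|\det\nabla R|$, so that $|J-1|\lesssim t$ a.e. The first estimate is the computation of \cite[Proposition 3.2]{BLN}, carried out for bi-Lipschitz maps.

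\begin{proposition}[deformation of $\calF_G$]\label{prop:FG}
For all $v\in W^s_p$,
\[
|\calF_G(v\circ S)-\calF_G(v)|\lesssim t^\beta\|v\|_{W^s_p}^p.
\]
\end{proposition}
\begin{proof}
Let $\lambda(x,y):=|x-y|/|R(x)-R(y)|\in[e^{-t},e^t]$. Substituting $(R(x),R(y))$ for $(x,y)$, we find
\[
\calF_G(v\circ S)=\iint_{\Rd\times\Rd}G\big(R(x),R(y),\lambda^s\delta^sv\big)\,\lambda^dJ(x)J(y)\,d\mu.
\]
We replace first the weight $\lambda^dJ(x)J(y)$ and then the factor $\lambda^s$ by $1$. Both differ from $1$ by at most $Ct$. By \eqref{eq:G-growth} and the mean value theorem, the integrand thus changes by at most $Ct|\delta^sv|^p$. We next replace $(R(x),R(y))$ by $(x,y)$, which by \eqref{eq:G-Holder} changes it by at most $2\Lambda t^\beta|\delta^sv|^p$. The resulting integral is $\calF_G(v)$, and the claim follows because $t\le t^\beta$.
\end{proof}

\begin{proposition}[deformation of the load]\label{prop:load}
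For all $f\in W^{-s}_{p'}$ and $v\in W^s_p$,
\[
|\langle f,v-v\circ S\rangle|\lesssim K(t,f)\,\|v\|_{W^s_p}.
\]
\end{proposition}
\begin{proof}
We begin with a standard averaging argument. Given $r\in\{p,p'\}$ and $g\in W^1_r$, let
\[
m(x):=\frac1{|D_t(0)|}\int_{D_{2t}(0)}|g(x+z)-g(x)|\,dz.
\]
Minkowski's inequality gives $\|m\|_{L^r}\lesssim t\|\nabla g\|_{L^r}$. If $|x-y|\le t$, averaging the inequality $|g(x)-g(y)|\le|g(\zeta)-g(x)|+|g(\zeta)-g(y)|$ over $\zeta\in D_t(x)\subset D_{2t}(y)$ yields $|g(x)-g(y)|\le m(x)+m(y)$. We choose $y=S(x)$ and use \eqref{eq:bounded} to obtain
\begin{equation}\label{eq:W1}
\|g-g\circ S\|_{L^r}\lesssim t\|g\|_{W^1_r}.
\end{equation}
The same holds with $R$ in place of $S$. Hence, for $g\in W^1_{p'}$ and $v\in L^p$,
\[
\Big|\int_\Rd g\,(v-v\circ S)\,dx\Big|
=\Big|\int_\Rd\big(g-g\circ R+(1-J)\,g\circ R\big)\,v\,dx\Big|
\lesssim t\|g\|_{W^1_{p'}}\|v\|_{L^p}.
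\]
Together with \eqref{eq:W1}, this shows that the operator $Av:=v-v\circ S$ has norm at most $Ct$ both from $L^p$ to $W^{-1}_p$ and from $W^1_p$ to $L^p$. By \eqref{eq:interpolation}, the same is true from $W^s_p$ to $W^{s-1}_p=(W^{1-s}_{p'})'$. Moreover, $A$ is uniformly bounded on $W^s_p$ by \eqref{eq:bounded}. For any decomposition $f=f_0+f_1$ we therefore have
\begin{align*}
|\langle f,Av\rangle|&\lesssim\|f_0\|_{W^{-s}_{p'}}\|Av\|_{W^s_p}+\|f_1\|_{W^{1-s}_{p'}}\|Av\|_{W^{s-1}_p}\\
&\lesssim\big(\|f_0\|_{W^{-s}_{p'}}+t\|f_1\|_{W^{1-s}_{p'}}\big)\|v\|_{W^s_p},
\end{align*}
and we conclude by taking the infimum.
\end{proof}

\subsection{Regularity of solutions}
We can now prove \cite[Theorem 3.1]{BLN}.

\begin{theorem}[maximal Besov regularity]\label{thm:main}
Suppose that $\Omega\subset\Rd$ is a bounded Lipschitz domain, $s\in(0,1)$, and Hypothesis \ref{hyp:G} holds with $p\in(1,\infty)$ and $\beta\in(0,1]$. Set $q=\max\{2,p\}$. For every $f\in B^{-s+\beta/q'}_{p',1}(\Omega)$, the solution $u$ of \eqref{eq:weak} lies in $\dot B^{s+\beta/q}_{p,\infty}(\Omega)$ and satisfies \eqref{eq:main}. Explicitly,
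\begin{align*}
\|u\|_{\dot B^{s+\beta/p}_{p,\infty}(\Omega)}&\lesssim\|f\|_{B^{-s+\beta/p'}_{p',1}(\Omega)}^{\frac1{p-1}}&&\mbox{if }p\ge2,\\
\|u\|_{\dot B^{s+\beta/2}_{p,\infty}(\Omega)}&\lesssim\|f\|_{W^{-s}_{p'}(\Omega)}^{\frac{2-p}{p-1}}\|f\|_{B^{-s+\beta/2}_{p',1}(\Omega)}&&\mbox{if }p<2.
\end{align*}
\end{theorem}
\begin{proof}
The argument has four steps.

\smallskip\noindent
1. {\it Normalization}. The case $f=0$ is trivial, so let $\kappa:=\|f\|_{W^{-s}_{p'}(\Omega)}^{1/(p-1)}>0$. We replace $u$, $f$ and $G$ by $u/\kappa$, $f/\kappa^{p-1}$ and $\kappa^{-p}G(x,y,\kappa\rho)$. This preserves \eqref{eq:weak} and the constants in Hypothesis \ref{hyp:G}, and it divides both sides of \eqref{eq:main} by $\kappa^{q-1}$. We may thus assume that $\|f\|_{W^{-s}_{p'}(\Omega)}=1$. By \eqref{eq:stability} and \eqref{eq:embedding},
\begin{equation}\label{eq:normalized}
\|u\|_{W^s_p}\lesssim1\lesssim N:=\|f\|_{B^{-s+\beta/q'}_{p',1}(\Omega)}.
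\end{equation}
We extend $f$ to $\Rd$ with norm at most $2N$ and set $t_k:=2^{-k}$. Then \eqref{eq:K-sum}, with $\theta=\beta/q'\in(0,1)$, reads
\begin{equation}\label{eq:data}
\sum_{k\ge0}t_k^{-\beta/q'}K(t_k,f)\lesssim N.
\end{equation}

\smallskip\noindent
2. {\it Two scalar inequalities}. For $t\in(0,1]$ we define
\[
\omega(t):=\sup_{S\in\calO_t}\|u-u\circ S\|_{W^s_p},\qquad
\ell(t):=\sup_{S\in\calO_t}\langle f,u-u\circ S\rangle.
\]
Both functions are nonnegative and nondecreasing. For $S\in\calO_t$ we have $u\circ S\in\Wt$ and $\|u\circ S\|_{W^s_p}\lesssim1$, so that $\omega(t),\ell(t)\lesssim1$. Lemma \ref{lem:gap} (energy gap) with $v=u\circ S$ gives
\[
\|u-u\circ S\|_{W^s_p}^q\lesssim\calF_G(u\circ S)-\calF_G(u)+\langle f,u-u\circ S\rangle,
\]
whence, by Proposition \ref{prop:FG} (deformation of $\calF_G$),
\begin{equation}\label{eq:first}
\omega(t)^q\lesssim t^\beta+\ell(t),\qquad0<t\le1.
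\end{equation}
Next, let $t\le\frac12$, $S\in\calO_t$ and $w:=u-u\circ S$. Since $w-w\circ S=u-2\,u\circ S+u\circ S\circ S$, identity \eqref{eq:doubling} holds, and
\[
2\langle f,w\rangle=\langle f,u-u\circ S\circ S\rangle+\langle f,w-w\circ S\rangle.
\]
The first term on the right is at most $\ell(2t)$ by \eqref{eq:group}. We bound the second by Proposition \ref{prop:load} (deformation of the load) with $v=w$, and arrive at
\begin{equation}\label{eq:second}
2\ell(t)\le\ell(2t)+CK(t,f)\,\omega(t),\qquad0<t\le\tfrac12.
\end{equation}

\smallskip\noindent
3. {\it Summation}. We fix $n\ge1$ and consider the finite number
\[
M:=\max_{0\le k\le n}t_k^{-\beta/q}\omega(t_k).
\]
We take $t=t_k$ in \eqref{eq:second} and divide by $2t_k^\beta$. Because $2t_k^\beta\ge t_{k-1}^\beta$ and $\beta=\frac\beta q+\frac\beta{q'}$, we obtain
\[
\frac{\ell(t_k)}{t_k^\beta}\le\frac{\ell(t_{k-1})}{t_{k-1}^\beta}+CM\,t_k^{-\beta/q'}K(t_k,f),\qquad1\le k\le n.
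\]
These inequalities telescope, and \eqref{eq:data} yields $t_k^{-\beta}\ell(t_k)\le\ell(1)+CNM$ for $0\le k\le n$. Inserting this in \eqref{eq:first}, we get
\[
M^q\lesssim1+NM.
\]
Thus either $M\le1$ or $M^{q-1}\lesssim1+N$. By \eqref{eq:normalized}, in both cases $M^{q-1}\lesssim N$, with a constant independent of $n$. As $\omega$ is nondecreasing, we conclude that
\begin{equation}\label{eq:omega}
\omega(t)\lesssim N^{\frac1{q-1}}\,t^{\beta/q},\qquad0<t\le1.
\end{equation}

\smallskip\noindent
4. {\it Translations}. Let $0<|h|\le h_0$ and let $S$ be given by Lemma \ref{lem:room} (room for translations). Then
\[
(u_h-u)\circ S=\big(u\circ(S+h)-u\big)+\big(u-u\circ S\big),
\]
so \eqref{eq:bounded} implies $\|u_h-u\|_{W^s_p}\lesssim\omega(C_0|h|)$. We apply \eqref{eq:first-diff} to the function $u_h-u$ and the increment $-h$, and use \eqref{eq:omega}, to deduce
\[
\|u_h-2u+u_{-h}\|_{L^p}\lesssim|h|^s\|u_h-u\|_{W^s_p}\lesssim N^{\frac1{q-1}}|h|^{s+\beta/q}.
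\]
We also have $\|u\|_{L^p}\lesssim N^{\frac1{q-1}}$ by \eqref{eq:normalized}. Since $s+\beta/q<2$ and $u$ vanishes on $\Omega^c$, the characterization \eqref{eq:second-diff} gives $\|u\|_{\dot B^{s+\beta/q}_{p,\infty}(\Omega)}^{q-1}\lesssim N$, which is \eqref{eq:main}.
\end{proof}

\begin{remark}[role of the boundary]
If $f$ is given in $B^{-s+\beta/q'}_{p',1}(\Rd)$ and $N$ denotes its norm there, then Steps 1--3 are valid for every bounded open set $\Omega$. Apart from the identification of the data space, the Lipschitz assumption is used only in Lemma \ref{lem:room} (room for translations).
\end{remark}

\end{document}
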